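\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\Grid}{\mathrm{Grid}}
\newcommand{\cuboid}{\mathrm{Cuboid}}
\newcommand{\simp}{\mathrm{simp}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
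\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{A Classification of Dowker Complexes\\ for Higher-Order Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiway Dowker theorem of de Silva et al.\ says that any one factor of the relational product of $R\subseteq I_1\times\dots\times I_m$ can be collapsed up to homotopy. We extend this to a classification. We consider a class of constructions that includes all iterated quotients, projections, rebracketings and quantifier prefixes, and assign to each a simplicial complex on $\{1,\dots,m\}$, its `shape'. Two constructions are homotopy equivalent for all $R$ if and only if they have the same shape. Natural transformations correspond to inclusions of shapes and are essentially unique. A shape takes finite relations to finite homotopy types if and only if it is the clique complex of a chordal graph. The diagram of all these spaces satisfies a sharp connectivity estimate, and every diagram of connected spaces that satisfies it with one degree to spare comes from a relation. Ternary relations turn out to have an eighth homotopy type beyond the seven previously known. For the multiplication table of a group it is the classifying space.
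\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

A relation $R\subseteq I_1\times\dots\times I_m$ has a \emph{relational product} $\D(R)$, the cell complex with one product of simplices for each finite box $\sigma_1\times\dots\times\sigma_m\subseteq R$. The multiway Dowker theorem of de Silva, Giusti, Itskov, Robinson, Sazdanovic, Schonsheck, Vaupel and Yoon \cite[Theorems 4.3.2 and 5.3.9]{source} states that the map $\D(R)\to\D(R)/I_k$ which forgets one factor is a natural homotopy equivalence. Forgetting several factors gives further spaces, as does projecting or rebracketing $R$ beforehand. For $m=3$ these are sorted in \cite[Section 6]{source} into seven homotopy types, linked by twelve natural transformations.

Here we determine all such equivalences and transformations, for every $m$ and for a larger class of constructions. Each construction has a \emph{shape}: a simplicial complex $\K$ on $\{1,\dots,m\}$ that records which coordinates may vary together. Our \emph{general Dowker theorem} (\ref{thm:main}, \ref{thm:simplicial}) says that all constructions of shape $\K$ are naturally equivalent to one space $\D_\K(R)$, and that constructions of different shapes are inequivalent. Between the finite complexes defined by quantifiers, the equivalences are simple. The multiway Dowker theorem is a case in which $\K$ consists of $m$ isolated points.

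Three further results describe the family $(\D_\K)$.
\begin{itemize}
\item The space of natural transformations $\D_\K\to\D_\LL$ is contractible if $\K\subseteq\LL$ and empty otherwise (\ref{thm:natural}).
\item The space $\D_\K(R)$ is homotopy finite for all finite $R$ exactly when $\K$ is the clique complex of a chordal graph (\ref{thm:finite}).
\item The spaces of smaller shapes approximate $\D_\K(R)$ in a range of dimensions given by the number of facets of $\K$ (\ref{thm:connectivity}). Conversely, a diagram of connected spaces that beats this estimate by one degree is realized by a relation, and by a finite relation if the spaces are finite complexes (\ref{thm:realization}). The estimate is sharp (\ref{cor:independence}), and the extra degree cannot be dropped (\ref{ex:heisenberg}).
\end{itemize}
For diagrams that fall between the two connectivity conditions we have a combinatorial criterion (\ref{cor:exact}), but not an intrinsically homotopical one.

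\subsubsection*{Outline of the paper.} The rest of this section covers earlier work and an example. Section~\ref{sec:tools} collects standard tools, and section~\ref{sec:patterns} defines the constructions. Section~\ref{sec:main} proves the general Dowker theorem and classifies the natural transformations. Section~\ref{sec:finite} treats finite models. Section~\ref{sec:realization} proves the connectivity and realization theorems, and section~\ref{sec:ternary} specializes to ternary relations.

\subsection{Brief history}

Dowker \cite{Dowker} proved that the two complexes of a binary relation have the same homology. Homotopy equivalence is in Bj\"orner \cite{Bjorner}, simple homotopy equivalence in Barmak \cite{Barmak}, and functoriality in Chowdhury--M\'emoli \cite{CM} and Virk \cite{Virk}. Brun--Salbu \cite{BS} and Yoon \cite{Yoon} factor the equivalence through a symmetric intermediate space, and this is the approach generalized in \cite{source}. Other proofs of the binary theorem appear in \cite{BG,deSilva}.

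The closest precedent for our method is the bisimplicial rectangle nerve of Brun, Fosse and Salbu \cite{BFS}. Lemma~\ref{lem:exists} is their argument, which goes back to Quillen's proof of Theorem~A, carried out in several variables. What is new is that the variables may govern overlapping sets of coordinates. Matsushita \cite{Mat1} has a simplicial set model for Hom complexes of higher-order relations, which corresponds to our smallest shape.

Realization theorems for a single Hom complex of graphs are due to Csorba \cite{Csorba}, Dochtermann \cite{Doch} and Matsushita \cite{Mat2}. From these we take the idea of gluing along regions too thick for a test object to cross. The shapes in Theorem~\ref{thm:finite} are the acyclic schemes of database theory \cite{BFMY}.

\subsection{Motivating example}\label{subsec:group}

Let $G$ be a finite group and let $R=\{(a,b,c)\in G^3\mid abc=1\}$. Any two coordinates can be chosen freely and determine the third. Hence $\D(R)$ is discrete with $|G|^2$ points, its double quotients are discrete with $|G|$ points, and the three binary projections of $R$ have contractible Dowker complexes. The seven known homotopy types see only the order of $G$.

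Now consider the simplicial set whose $p$-simplices are the triples of matrices with
\[
\big(a(y,z),\,b(x,z),\,c(x,y)\big)\in R\qquad\text{for all }x,y,z\in[p]=\{0,\dots,p\}.
\]
Put $u(x)=b(x,0)$ and $v(y)=a(y,0)^{-1}$. Then $c(x,y)=u(x)^{-1}v(y)$, and therefore $v(y)a(y,z)=u(x)b(x,z)^{-1}$. This element is independent of both $x$ and $y$; call it $w(z)$. So the solutions are exactly
\[
a=v(y)^{-1}w(z),\qquad b=w(z)^{-1}u(x),\qquad c=u(x)^{-1}v(y),
\]
where $(u,v,w)$ is unique up to left multiplication by an element of $G$. The triples $(u,v,w)$ form a contractible simplicial set on which $G$ acts freely. Our simplicial set is therefore a classifying space $BG$, and it determines the group.

Each of the variables $x,y,z$ moves two of the three coordinates. These three pairs form a hollow triangle, which is the shape of the construction.

\section{Multisimplicial sets and homotopy colimits}\label{sec:tools}

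This section lists the standard facts that we use; see \cite{GJ,Hirschhorn}. A `space' is a simplicial set or a CW-complex, an `equivalence' is a weak homotopy equivalence, and a space is \emph{homotopy finite} if it is equivalent to a finite complex. Diagrams of spaces are equivalent if they are joined by a zigzag of natural equivalences.

\subsection{Multisimplicial sets}

The realization of an $n$-fold simplicial set $Z$ is homeomorphic to that of its diagonal $\diag Z$. It has a cell of dimension $p_1+\dots+p_n$ for each nondegenerate multisimplex of degree $(p_1,\dots,p_n)$. By the \emph{diagonal lemma} \cite[IV.1.7]{GJ}, a map is an equivalence if it is one in a chosen direction for all fixed values of the other indices.

The \emph{\v Cech nerve} of a function $q:A\to B$ has as $p$-simplices the sequences $(a_0,\dots,a_p)$ on which $q$ is constant. Its map to the discrete set $q(A)$ is an equivalence.

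\subsection{Homotopy colimits}\label{subsec:hocolim}

We need three facts.
\begin{enumerate}
\item A union of subcomplexes, from a family closed under nonempty intersections, is the homotopy colimit of that family.
\item If $\theta:\mathcal A\to\mathcal B$ has contractible comma categories $b\downarrow\theta$, then restriction along $\theta$ preserves homotopy colimits. Such a functor is called \emph{cofinal}.
\item A $c$-connected map $A\to B$ is equivalent, under $A$, to an attachment of cells of dimension greater than $c$. Finitely many cells suffice if $A$ and $B$ are homotopy finite, by Whitehead's cell trading \cite[Section 4.2]{Geoghegan}.
\end{enumerate}

\section{Patterns and their shapes}\label{sec:patterns}

We now define the constructions to be classified. Write $M=\{1,\dots,m\}$. A morphism of relations is a list of functions $I_k\to I'_k$ whose product carries $R$ into $R'$. A relation is \emph{finite} if every $I_k$ is finite. For $B\subseteq M$ put $I_B=\prod_{k\in B}I_k$. As in \cite{source}, $\Delta I$ is the poset of nonempty finite subsets of $I$, and a \emph{prod-complex} is a down-set in a finite product of such posets.

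\subsection{Grids}

Let $H=(E_1,\dots,E_n)$ be a nonempty list of subsets of $M$.

\begin{definition}[grid]
An \emph{$H$-grid} in $R$ is a function $g:X_1\times\dots\times X_n\to R$, with each $X_a$ finite and nonempty, whose $k$-th coordinate $g_k$ depends only on the variables $x_a$ with $k\in E_a$. The grids with $X_a=[p_a]$ form an $n$-fold simplicial set $\Grid_H(R)$. For $W\subseteq M$, we write $\Grid_H(R)/W$ for its image under the operation of forgetting $g_k$ for all $k\in W$.
\end{definition}

Thus changing $x_a$ changes only coordinates in $E_a$.

\begin{definition}[pattern, shape]
A \emph{pattern} is a pair $(H,W)$ with $E_1\cup\dots\cup E_n\cup W=M$. Its \emph{Dowker space} is $\diag(\Grid_H(R)/W)$. A \emph{shape} is a simplicial complex with vertex set exactly $M$. The shape of a pattern is the complex generated by $E_1,\dots,E_n,W$.
\end{definition}

Suppose $H'$ is another list and $E_a\subseteq E'_{\phi(a)}$ for all $a$. The substitution $x_a=x'_{\phi(a)}$ defines a natural map
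\begin{equation}\label{eq:subst}
\diag\Grid_H(R)\longrightarrow\diag\Grid_{H'}(R).
\end{equation}
When $H$ is a sublist of $H'$, this is the inclusion of the grids that are constant in the extra variables. Reading a shape $\K$ as the list of its nonempty faces, we define
\[
\D_\K(R)=\diag\Grid_\K(R).
\]
This is a functor of $R$ and of $\K$. We write $\K_0$ for the smallest shape, $m$ isolated points.

\subsection{Quantifier complexes}

Call $(H,W)$ a \emph{quantifier pattern} if each $k\notin W$ lies in exactly one $E_a$. Put $B_a=E_a\setminus W$. An element of $\Grid_H(R)/W$ is then a list of functions $u_a:[p_a]\to I_{B_a}$ that extends to a grid. Grids can be pulled back along arbitrary functions in each variable. So extendability depends only on the images $\sigma_a=\im u_a$, and passes to subsets. The lists $(\sigma_1,\dots,\sigma_n)$ that occur form a prod-complex $Q_{H,W}(R)$ on $I_{B_1},\dots,I_{B_n}$, the \emph{quantifier complex}.

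In words, $(\sigma_1,\dots,\sigma_n)$ is a cell if for all $x_a\in\sigma_a$ there exist entries $i_k$, $k\in W$, that complete a tuple of $R$, where $i_k$ may depend only on those $x_a$ with $k\in E_a$.

\begin{example}\label{ex:patterns}
We ignore the one-point factors $I_\emptyset$.
\begin{enumerate}
\item For $H=(\{1\},\dots,\{m\})$ we get the iterated quotient $\D(R)/(I_k)_{k\in W}$.
\item Let $M=U\sqcup C_1\sqcup\dots\sqcup C_n$, let $E_a=C_a\cup U$, and let $W=U$. We get the relational product of the relation obtained by projecting away $U$ and bracketing each $C_a$. Adding blocks $C_a$ to $W$ gives its iterated quotients. These complexes and their simplexifications include all those of \cite[Section 6]{source}.
\item Take any prefix in which each coordinate occurs once, as $\forall i_k\in\sigma_k$ or as $\exists i_k\in I_k$, with at least one universal quantifier. Let $W$ be the set of existential positions. For each universal position $a$, let $E_a$ consist of $a$ and the existential positions after it in the prefix. Then $Q_{H,W}(R)$ is the prod-complex defined by the prefix. For instance,
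\[
\{(\sigma_2,\sigma_4)\mid \exists i_1\ \forall i_2\in\sigma_2\ \exists i_3\ \forall i_4\in\sigma_4:\ (i_1,i_2,i_3,i_4)\in R\}
\]
has the shape with facets $13,23,4$. This shape does not arise in (2).
\item Branching (Henkin) prefixes are included too. The simplest has $H=(12,34)$ and $W=23$, and its shape is a path with three edges.
\end{enumerate}
\end{example}

\begin{proposition}\label{prop:ordered}
For a quantifier pattern there is a natural homotopy equivalence $|\Grid_H(R)/W|\to|Q_{H,W}(R)|$.
\end{proposition}

\begin{proof}
Map the cell $(u_1,\dots,u_n)$ by the product of the affine extensions of the $u_a$. For $\sigma\in Q_{H,W}(R)$, the lists with $\im u_a\subseteq\sigma_a$ form a product of contractible \v Cech nerves, which maps into the closed cell $|\sigma|$. These pieces cover the two spaces and have the same pattern of intersections. Apply \ref{subsec:hocolim}(1).
\end{proof}

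\section{The general Dowker theorem}\label{sec:main}

Section~\ref{subsec:lemmas} contains two lemmas on \v Cech nerves. The classification follows in section~\ref{subsec:classification}, and the natural transformations are found in section~\ref{subsec:natural}.

\subsection{Forgetting coordinates}\label{subsec:lemmas}

Write $H+W$ for the list $H$ with $W$ appended. The first lemma trades a quotient for an extra variable.

\begin{lemma}\label{lem:exists}
Forgetting the coordinates in $W$ is an equivalence $\Grid_{H+W}(R)\to\Grid_H(R)/W$, where the target is constant in the last direction.
\end{lemma}

\begin{proof}
Fix $p=(p_1,\dots,p_n)$. In the last direction, the source is the \v Cech nerve of the surjection $\Grid_H(R)_p\to(\Grid_H(R)/W)_p$. Apply the diagonal lemma.
\end{proof}

\begin{lemma}\label{lem:absorb}
If $W\subseteq E_a$ for some $a$, then the quotient $\Grid_H(R)\to\Grid_H(R)/W$ and the inclusion $\Grid_H(R)\to\Grid_{H+W}(R)$ are equivalences.
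\end{lemma}

\begin{proof}
Say $a=1$. Fix $p_2,\dots,p_n$ and let $A$ be the set of grids of degree $(0,p_2,\dots,p_n)$. Forgetting coordinates gives surjections $A\to A/W\to A/E_1$. In the first direction, $\Grid_H(R)$ is the \v Cech nerve of $A\to A/E_1$, and $\Grid_H(R)/W$ is the \v Cech nerve of $A/W\to A/E_1$. Both map compatibly to $A/E_1$ by equivalences, so the quotient map is an equivalence. It is also the composite of the inclusion with the map of Lemma~\ref{lem:exists}.
\end{proof}

Next we introduce some test relations. For nonempty $E\subseteq M$ and a nonempty set $X$, let $T_E(X)$ have $I_k=X$ for $k\in E$ and $I_k=\{*\}$ otherwise. It has one tuple for each $x\in X$, with entry $x$ at every position in $E$. Products of relations are formed coordinatewise, and we put $T_H(X)=\prod_aT_{E_a}(X)$ when the $E_a$ are nonempty. Directly from the definitions,
\begin{equation}\label{eq:corep}
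(\diag\Grid_H(R))_p=\Hom(T_H[p],R).
\end{equation}

\begin{lemma}\label{lem:test}
The space $\D_\LL\big(\prod_aT_{E_a}(X_a)\big)$ has contractible components. They are indexed by $\prod_{a:\,E_a\notin\LL}X_a$, naturally in $\LL$ and in the $X_a$.
\end{lemma}

\begin{proof}
By \eqref{eq:corep}, $\D_\LL$ preserves products, so consider one factor $T_E(X)$. Distinct tuples differ at every position of $E$. If $E\notin\LL$, all grids are therefore constant. If $E\in\LL$, Lemma~\ref{lem:absorb} lets us forget $E$, which leaves a point.
\end{proof}

\subsection{The classification}\label{subsec:classification}

\begin{theorem}[general Dowker theorem]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For each pattern $(H,W)$ of shape $\K$ there is an equivalence
\[
\D_\K(R)\longrightarrow\diag(\Grid_H(R)/W),
\]
natural in $R$. For a quantifier pattern it gives a natural homotopy equivalence $|\D_\K(R)|\to|Q_{H,W}(R)|$.
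\item If two patterns have different shapes, then their Dowker spaces are inequivalent for some finite relation.
\item The quotient map $\Grid_H(R)\to\Grid_H(R)/W$ is an equivalence for all $R$ if and only if $W$ is contained in a member of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $F$ be the list of facets of $\K$. Up to order, both $\K$ and $H+W$ are obtained from $F$ by appending subsets of its members. By Lemma~\ref{lem:absorb}, the inclusions of $\Grid_F(R)$ in $\Grid_\K(R)$ and in $\Grid_{H+W}(R)$ are equivalences. Assign to each face of $\K$ a facet containing it. The resulting map \eqref{eq:subst} is left inverse to the first inclusion. So each arrow in
\[
\D_\K(R)\to\diag\Grid_F(R)\to\diag\Grid_{H+W}(R)\to\diag(\Grid_H(R)/W)
\]
is an equivalence, the last by Lemma~\ref{lem:exists}. For a quantifier pattern, compose with Proposition~\ref{prop:ordered}.

(2) Let $E$ be a face of just one of the shapes. By (1) and Lemma~\ref{lem:test}, the Dowker spaces of $T_E(\{0,1\})$ have one and two components respectively.

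(3) One direction is Lemma~\ref{lem:absorb}. If $W$ lies in no member of $H$, then for $R=T_W(\{0,1\})$ the quotient map sends two points to one.
\end{proof}

Taking $H=(\{1\},\dots,\{m\})$ and $W=\{k\}$ in (3), and applying Proposition~\ref{prop:ordered}, recovers \cite[Theorem 4.3.2]{source}.

\subsection{Natural transformations}\label{subsec:natural}

Let $\Fin$ be a skeleton of the category of finite relations. For functors from $\Fin$ to spaces, $\Map$ denotes the derived mapping space. Its points are the homotopy coherent natural transformations. For example, a zigzag of natural maps whose backward arrows are equivalences defines such a point.

\begin{theorem}\label{thm:natural}
The space $\Map(\D_\K,\D_\LL)$ is contractible if $\K\subseteq\LL$, and empty otherwise.
\end{theorem}

\begin{proof}
By \eqref{eq:corep}, $\D_\K$ is the homotopy colimit of the simplicial object $[p]\mapsto\Hom(T_\K[p],-)$. The Yoneda lemma and Lemma~\ref{lem:test} give
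\[
\Map(\D_\K,\D_\LL)\simeq\holim_{[p]}\D_\LL(T_\K[p])\simeq\holim_{[p]}\,[p]^{\K\setminus\LL}.
\]
A homotopy limit of discrete sets is their limit. If $\K\subseteq\LL$ it is a point. Otherwise the two cofaces $[0]\to[1]$ induce maps with disjoint images, and the limit is empty.
\end{proof}

In particular, the equivalence between two patterns of the same shape is unique up to contractible choice. The proof applies equally to any small full subcategory of relations containing $\Fin$.

\section{Finite models}\label{sec:finite}

The simplicial set $\D_\K(R)$ is usually infinite, even when $R$ is finite. In section~\ref{subsec:simplicial} we replace it by a simplicial complex on $R$ when $\K$ is the shape of a quantifier pattern. In section~\ref{subsec:chordal} we decide which shapes have finite models of any kind.

\subsection{The theorem for simplicial complexes}\label{subsec:simplicial}

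The \emph{simplexification} $\simp(Q)$ of a prod-complex consists of the nonempty subsets of the products $\sigma_1\times\dots\times\sigma_n$ with $\sigma\in Q$. The natural squashing map $|\simp(Q)|\to|Q|$ is a homotopy equivalence, linear on simplices and with nonempty convex fibers \cite[Theorem 5.1.7 and its proof]{source}. We also use Cohen's theorem that a piecewise linear map of compact polyhedra with contractible point fibers is a simple homotopy equivalence \cite[Theorem 11.1]{Cohen}.

Let $\cuboid_\K(R)$ be the simplicial complex of nonempty subsets of images of $\K$-grids. For $\K=\K_0$ it is the cuboid complex of \cite{source}. Any list that generates $\K$ gives the same complex: in the situation of \eqref{eq:subst}, an $H$-grid is an $H'$-grid on the sets $X'_b=\prod_{\phi(a)=b}X_a$.

\begin{theorem}[simplicial general Dowker theorem]\label{thm:simplicial}
For each quantifier pattern $(H,W)$ of shape $\K$, forgetting $W$ defines a natural simplicial map
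\[
\pi:\cuboid_\K(R)\longrightarrow\simp(Q_{H,W}(R))
\]
that is a homotopy equivalence. If $R$ is finite it is a simple homotopy equivalence, and all quantifier complexes of shape $\K$ have the same simple homotopy type.
\end{theorem}

\begin{proof}
We use $(H+W)$-grids, defined on sets $X_1\times\dots\times X_n\times X_W$. The coordinates of such a grid outside $W$ are given by functions $u_a:X_a\to I_{B_a}$, and its image projects onto $\prod_a\im u_a$. So $\pi$ is simplicial and surjective on simplices.

Let $\rho$ be a simplex of the target, with projections $\sigma_a\subseteq I_{B_a}$. Suppose that $\tau,\tau'$ both map onto $\rho$ and lie in the images of grids $g,g'$. We claim that $\tau\cup\tau'$ is a simplex. Shrinking $X_a$ to $u_a^{-1}(\sigma_a)$, and likewise $X'_a$, we may assume that both sets map onto $\sigma_a$. Pull both grids back to the fiber products $X_a\times_{\sigma_a}X'_a$. Their images are unchanged, and they now agree outside $W$. They therefore combine into one grid with last factor $X_W\sqcup X'_W$, which proves the claim.

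If $R$ is finite, there is thus a largest simplex $\tau$ mapping onto $\rho$. The fiber over an interior point of $|\rho|$ is a nonempty convex subset of $|\tau|$. Cohen's theorem applies to $\pi$ and to the squashing map. For arbitrary $R$, both complexes are the directed unions of those of the finite subrelations, so $\pi$ is still an equivalence.
\end{proof}

\subsection{Chordal shapes}\label{subsec:chordal}

Call a shape \emph{chordal} if it is the clique complex of a graph with no induced cycle of length four or more.

\begin{theorem}[finiteness]\label{thm:finite}
If $\K$ is chordal, then $\D_\K(R)$ is homotopy finite for every finite $R$. If $\K$ is not chordal, then $\D_\K(R)\simeq K(\mathbb Z/2,d)$ for some finite $R$ and some $d\geq1$.
\end{theorem}

The space $K(\mathbb Z/2,d)$ has homology in infinitely many degrees \cite{Serre}, so it is not homotopy finite.

\begin{proof}[Proof when $\K$ is chordal]
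We induct on $m$. For $m=1$ the space is empty or contractible. By Dirac's theorem \cite{Dirac}, some vertex, say $m$, lies in a unique facet $E$. Put $F=E\setminus\{m\}$, and let $\K'$ be the chordal shape induced on $M\setminus\{m\}$.

For $u:X\to I_m$, define an $(m-1)$-ary relation $R^u$ as follows. Its sets are $I_k^X$ for $k\in F$ and $I_k$ for $k\notin E$. A tuple belongs to $R^u$ if, for every $x\in X$, evaluating its $F$-entries at $x$ and appending $u(x)$ gives a tuple of $R$. With the last index fixed at $q$,
\[
\Grid_{\K'+E}(R)_{\bullet,q}=\coprod_{u:[q]\to I_m}\Grid_{\K'}(R^u).
\]
Let $\mathcal U$ be the category of simplices of the \v Cech nerve of $I_m\to *$. Since $\K'+E$ generates $\K$, we obtain $\D_\K(R)\simeq\hocolim_{u\in\mathcal U^{\mathrm{op}}}\D_{\K'}(R^u)$.

For $\sigma\in\Delta I_m$, let $R^\sigma$ be the relation defined by the inclusion of $\sigma$. The surjection $[q]\to\im u$ induces a morphism $R^{\im u}\to R^u$, natural in $u$, and any section induces a morphism back. Both are the identity outside $F$. They become inverse isomorphisms on $\Grid_{\K'}(-)/F$, so they induce equivalences on $\D_{\K'}$ by Lemma~\ref{lem:absorb}.

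The functor $\im:\mathcal U^{\mathrm{op}}\to(\Delta I_m)^{\mathrm{op}}$ is cofinal, because the $u$ with $\im u\subseteq\sigma$ are the simplices of a contractible \v Cech nerve. Hence
\[
\D_\K(R)\simeq\hocolim_{\sigma\in(\Delta I_m)^{\mathrm{op}}}\D_{\K'}(R^\sigma).
\]
This is a homotopy colimit of homotopy finite spaces over a finite poset, so it is homotopy finite.
\end{proof}

\begin{proof}[Proof when $\K$ is not chordal]
Either $\K$ has a minimal non-face with at least three vertices, or it has an induced cycle of length at least four. In both cases some induced subcomplex $\K_U$ is a sphere of dimension $d\geq1$. Let $I_k=\F_2$ for $k\in U$ and $I_k=0$ otherwise, and let $R$ consist of the tuples with sum zero.

Let $V$ be the simplicial vector space of all functions $[p]^\K\to\F_2$. For $\tau\in\Delta U$, let $V_\tau\subseteq V$ consist of the functions that depend only on the variables $x_E$ with $E\supseteq\tau$. Put $C_j=\bigoplus_{|\tau|=j+1}V_\tau$. The inclusions between these subspaces give a complex
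\[
\dots\longrightarrow C_2\longrightarrow C_1\longrightarrow C_0\longrightarrow V,
\]
and $\D_\K(R)$ is the kernel of the last map.

This complex is exact at every $C_j$. To see this in degree $p$, choose a basis of the functions on $[p]$ that contains the constant $1$. Products of basis functions, one in each variable, form a basis of $V_p$. A product whose nonconstant factors are indexed by $S\subseteq\K$ lies in $V_\tau$ exactly when $\tau\subseteq U\cap\bigcap_{E\in S}E$, and each $V_\tau$ is spanned by such products. So the complex splits into augmented chain complexes of simplices, possibly empty.

Thus $\dots\to C_2\to C_1$ resolves $\D_\K(R)$. Now $V_\tau=\D_\K(T_\tau(\F_2))$ is contractible for $\tau\in\K$ and is the constant $\F_2$ otherwise. Replacing each $V_\tau$ by its $\pi_0$ turns $C_\bullet$ into the relative chain complex of $(\Delta U,\K_U)$, which vanishes in degree $0$. Therefore
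\[
\pi_j\D_\K(R)\cong H_{j+1}(\Delta U,\K_U;\F_2)\cong\widetilde H_j(\K_U;\F_2).
\]
This is $\F_2$ for $j=d$ and zero otherwise.
\end{proof}

\begin{remark}
If $\K$ is the full simplex, then $\D_\K(R)$ is empty or contractible by Lemma~\ref{lem:absorb}. Call the other shapes \emph{proper}. The standard enumerations of labelled simplicial complexes, chordal graphs and set partitions give the following numbers of proper shapes.
\[
\begin{array}{l|rrrr}
m&2&3&4&5\\\hline
\text{all}&1&8&113&6893\\
\text{chordal}&1&7&60&821\\
\text{from Example \ref{ex:patterns}(2)}&1&7&36&171
\end{array}
\]
\end{remark}

\section{Realization}\label{sec:realization}

From now on $m\geq2$. Let $\PP$ be the poset of proper shapes, and write $\D_\bullet(R)$ for the diagram $\K\mapsto\D_\K(R)$ on $\PP$. We ask which diagrams occur. Section~\ref{subsec:connectivity} gives a necessary condition. Sections \ref{subsec:gluing} and~\ref{subsec:presheaves} develop a way to build relations one cell at a time, and section~\ref{subsec:realization} uses it to prove a converse.

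\subsection{A connectivity estimate}\label{subsec:connectivity}

Let $f(\K)$ be the number of facets of $\K$ with at least two vertices. For a diagram $Y$ on a down-set of $\PP$, consider the maps
\[
\lambda_\K:\hocolim_{\LL\subsetneq\K}Y(\LL)\longrightarrow Y(\K).
\]
For a space $S$, let $\chi_\K S$ be the diagram with value $S$ at the shapes containing $\K$, and $\emptyset$ elsewhere. To attach a \emph{$(\K,d)$-cell} is to form a pushout along $\chi_\K S^{d-1}\to\chi_\K D^d$. If $Y$ is built from such cells, then $\lambda_\K$ is equivalent to the inclusion of $\bigcup_{\LL\subsetneq\K}Y(\LL)$ in $Y(\K)$, whose relative cells are the $(\K,d)$-cells.

\begin{theorem}[connectivity]\label{thm:connectivity}
For $Y=\D_\bullet(R)$, each map $\lambda_\K$ is $(f(\K)-1)$-connected.
\end{theorem}

\begin{proof}
Use the multisimplicial cell structures. A nondegenerate grid of degree $(p_E)$ is a $(\K,d)$-cell, where $d=\sum p_E$ and $\K$ is generated by the vertices and the sets $E$ with $p_E>0$. Every facet of $\K$ with at least two vertices is such a set, so $d\geq f(\K)$.
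\end{proof}

\subsection{Gluing relations}\label{subsec:gluing}

A colimit of relations is formed by taking the colimit of the sets in each coordinate and the union of the images of the tuples. The functor $\D_\bullet$ does not preserve colimits, so we glue along long cylinders.

Let $N=2^m$. Given $R''\xleftarrow{\psi}R\xrightarrow{\phi}R'$, define a relation $Z$ on the sets
\[
I''_k\ \sqcup\ \big(I_k\times\{1,\dots,N-1\}\big)\ \sqcup\ I'_k .
\]
Elements of $I''_k$ have \emph{height} $0$, the element $(i,t)$ has height $t$, and elements of $I'_k$ have height $N$. Write $(i,0)=\psi_k(i)$ and $(i,N)=\phi_k(i)$. The tuples of $Z$ are those of $R''$, those of $R'$, and
\[
[r,t]=\big((r_1,t_1),\dots,(r_m,t_m)\big)\qquad\text{for }r\in R,\ \ t\in[N]^m,\ \ \max t-\min t\leq1 .
\]
When $\psi$ is the identity we write $\Cyl(\phi)$ for $Z$. It contains $R$ at height $0$ and projects to $R'$. In general $Z$ is the pushout of $R''\leftarrow R\to\Cyl(\phi)$.

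\begin{lemma}\label{lem:cylinder}
For proper $\K$, the functor $\D_\K$ sends $\Cyl(\phi)\to R'$ to an equivalence, and sends this pushout square to a homotopy pushout.
\end{lemma}

\begin{proof}
Let $Z[a,b]$ be the restriction of $Z$ to heights in $[a,b]$. Suppose $a<b<N$. Let $\ell_k$ be the map that lowers by one the elements of height $b$ in coordinates $1,\dots,k$. A tuple of $Z[a,b]$ with an entry of height $b$ has the form $[r,t]$ with $t\in\{b-1,b\}^m$, so $\ell_k$ is an endomorphism of $Z[a,b]$. The morphisms $\ell_{k-1}$ and $\ell_k$ agree on $\Grid_\K(-)/\{k\}$, so they are homotopic on $\D_\K$ by Lemma~\ref{lem:absorb}. Since $\ell_0$ is the identity and $\ell_m$ retracts onto $Z[a,b-1]$, the inclusion $Z[a,b-1]\to Z[a,b]$ induces an equivalence.

In the same way we can raise the bottom level when $a>0$, and also when $a=0$ and $\psi$ is the identity. Put $C=\Cyl(\phi)$. Then the inclusions
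\[
R'\to C,\qquad R\to C[0,N-1],\qquad R''\to Z[0,N-1]
\]
all induce equivalences. The first is a section of the projection, which proves the first claim.

A $\K$-grid has at most $2^m-2$ variables. Because $\K$ is proper, changing one variable leaves some entry of the tuple unchanged. Heights within a tuple differ by at most one, so heights within a grid differ by at most $2^m-1<N$. No grid meets both ends. Hence $\D_\K$ sends the left square and the outer rectangle of
\[
\xymatrix{
C[1,N-1]\ar[r]\ar[d]&C[0,N-1]\ar[r]\ar[d]&Z[0,N-1]\ar[d]\\
C[1,N]\ar[r]&C\ar[r]&Z
}
\]
to pushouts along inclusions. The same then holds for the right square, whose top row we may replace by $R\to R''$.
\end{proof}

\begin{proposition}\label{prop:hocolim}
Let $F$ be a diagram of relations on a poset $A$. There is a relation $R$ with $\D_\bullet(R)\simeq\hocolim_{c\in A}\D_\bullet(F(c))$. It is finite if $A$ and all the $F(c)$ are finite.
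\end{proposition}

\begin{proof}
The map from the poset of finite nonempty chains of $A$ to $A$, taking a chain to its maximum, is cofinal. So we may assume that each $A_{\leq c}$ is finite. Define recursively
\[
F'(c)=\Cyl\Big(\colim_{b<c}F'(b)\longrightarrow F(c)\Big).
\]
This is a diagram with a natural map $F'\to F$, which induces equivalences on $\D_\bullet$ by Lemma~\ref{lem:cylinder}. For a down-set $B\subseteq A$, put $R_B=\colim_BF'$. We claim that $\hocolim_B\D_\bullet F'\to\D_\bullet(R_B)$ is an equivalence.

This is clear if $B$ is empty or has a greatest element. Any other finite $B$ is the union of the smaller down-sets $B\setminus\{c\}$ and $A_{\leq c}$, with $c$ maximal, and their intersection is $A_{<c}$. Both sides are the corresponding homotopy pushouts, the right side by Lemma~\ref{lem:cylinder}, so the claim follows by induction. It extends to infinite $B$ by directed unions, since a grid involves finitely many tuples. Take $R=R_A$.
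\end{proof}

\subsection{Presheaves}\label{subsec:presheaves}

A \emph{presheaf} is a functor $X$ from $\Fin^{\mathrm{op}}$ to simplicial sets, with equivalences defined objectwise. Write $yT=\Hom(-,T)$. Define a simplicial set $\Lambda_HX$ and a diagram $\Lambda X$ on $\PP$ by
\[
(\Lambda_HX)_p=X(T_H[p])_p,\qquad \Lambda X(\K)=\Lambda_\K X .
\]
These functors preserve limits, colimits, equivalences and homotopy colimits. By \eqref{eq:corep}, $\Lambda yT=\D_\bullet(T)$.

Call a presheaf \emph{finite} if it is equivalent to $\hocolim_{c\in A}yF(c)$ for a diagram $F:A\to\Fin$ on a finite poset.

\begin{lemma}\label{lem:presheaf}
For every presheaf $X$ there is a relation $R$ with $\D_\bullet(R)\simeq\Lambda X$, and $R$ can be taken finite if $X$ is finite. Finite presheaves are closed under binary products and homotopy pushouts.
\end{lemma}

\begin{proof}
The homotopy theory of presheaves is that of simplicial sets over the nerve of $\Fin$, with the contravariant model structure \cite[2.2.1.2, 5.1.1.1]{HTT}. A simplicial set $S$ over the nerve corresponds to the homotopy colimit of the representables that it indexes. Every $S$ receives a cofinal map from the nerve of a poset, which can be taken finite if $S$ is finite \cite[Tag 02NB]{Kerodon}. So every presheaf has the form $\hocolim_AyF$ for a poset $A$, and the finite presheaves are those that come from finite $S$. The first statement now follows from Proposition~\ref{prop:hocolim}.

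Closure under products follows from $yT\times yT'=y(T\times T')$. A morphism in the homotopy category between finite objects $S,S'$ is represented by a map from $S$ to a fibrant replacement of $S'$. That replacement is obtained by filling right horns, and since $S$ is finite, finitely many fillings suffice. Thus a span of finite presheaves is represented by a span of finite simplicial sets over the nerve. Its double mapping cylinder is finite.
\end{proof}

This already gives an exact, though combinatorial, description of the possible diagrams. Let $Z$ be a multisimplicial set with one direction for each nonempty $E\subsetneq M$. Let $Z_\K$ be obtained by setting $p_E=0$ for all $E\notin\K$.

\begin{corollary}\label{cor:exact}
Up to equivalence, the diagrams $\D_\bullet(R)$ are exactly the diagrams $\K\mapsto|Z_\K|$.
\end{corollary}

\begin{proof}
Each $\D_\bullet(R)$ has this form by definition. Conversely, $Z$ is the homotopy colimit of standard multisimplices over its category of multisimplices. The diagram of a standard multisimplex of degree $(p_E)$ has contractible components, naturally indexed by $\prod_{E\notin\K}[p_E]$. By Lemma~\ref{lem:test}, so does $\D_\bullet(\prod_ET_E[p_E])$. Apply Lemma~\ref{lem:presheaf} to the corresponding homotopy colimit of representable presheaves.
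\end{proof}

The next lemma produces cells of a single shape. Fix $\K\in\PP$ and let $H$ be its list of facets. The map $\Lambda_HX\to\Lambda X(\K)$ is an equivalence for representable $X$ by Lemma~\ref{lem:absorb}, and hence for all $X$. By the Yoneda lemma, $\Lambda_H$ has a left adjoint $\delta$ with $\delta\Delta^d=yT_H[d]\times\Delta^d$. The unit gives a map of diagrams $\chi_\K S\to\Lambda\delta S$.

\begin{lemma}[cell lemma]\label{lem:cell}
Let $S\subseteq S'$ be simplicial sets with the same $(f(\K)-1)$-skeleton. Then $\delta S\to\delta S'$ is injective, and
\[
\xymatrix{
\chi_\K S\ar[r]\ar[d]&\Lambda\delta S\ar[d]\\
\chi_\K S'\ar[r]&\Lambda\delta S'
}
\]
is a homotopy pushout.
\end{lemma}

\begin{proof}
All the functors preserve colimits, so it suffices to treat $\partial\Delta^d\subseteq\Delta^d$ with $d\geq f(\K)$. For nonempty $\sigma\subseteq[d]$ let $U_\sigma=yT_H(\sigma)\times\Delta^\sigma\subseteq\delta\Delta^d$, and let $U_\emptyset=\emptyset$. We have $U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$, so $\delta\partial\Delta^d$ is the union of the $U_\sigma$ with $\sigma\neq[d]$.

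Fix $\LL\in\PP$, and let $J$ be the set of facets of $\K$ that are not in $\LL$. Since $\LL$ contains all vertices, $|J|\leq f(\K)\leq d$. By Lemma~\ref{lem:test}, $\Lambda U_\sigma(\LL)$ has contractible components indexed by $\sigma^J$.

If $\LL\supseteq\K$, then $J$ is empty and all these pieces are contractible. Both horizontal maps are then equivalences at $\LL$, by \ref{subsec:hocolim}(1).

Otherwise the left column is empty at $\LL$, and we must show that the right column is an equivalence. Consider the component of $\Lambda\delta\Delta^d(\LL)$ indexed by $v\in[d]^J$. The set $\tau$ of entries of $v$ is nonempty and has at most $d$ elements, so $\tau\neq[d]$. The part of $\Lambda\delta\partial\Delta^d(\LL)$ in this component is a union of contractible pieces indexed by the poset $\{\sigma\mid\tau\subseteq\sigma\subsetneq[d]\}$. This poset has a least element, so the union is contractible by \ref{subsec:hocolim}(1).
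\end{proof}

The proof also shows that $\delta\Delta^d$ and $\delta\partial\Delta^d$ are finite presheaves.

\subsection{The realization theorem}\label{subsec:realization}

To use the cell lemma we must represent attaching maps simplicially, and for this we use simplicial groups. For a simplicial group $\Gamma$, let $B\Gamma$ be the diagonal of its nerve, so that $(B\Gamma)_p=\Gamma_p^{p+1}/\Gamma_p$. Both $\Gamma$ and $B\Gamma$ are Kan complexes, the latter as a quotient of a simplicial group by a subgroup. The natural map $\Sigma\Gamma\to B\Gamma$ is adjoint to an equivalence $\Gamma\to\Omega B\Gamma$.

Kan's loop group construction is functorial \cite[Chapter V]{GJ}. So a pointed, objectwise connected presheaf is equivalent to $B\Gamma$ for a presheaf of simplicial groups $\Gamma$. Moreover $\Lambda_HB\Gamma=B\Lambda_H\Gamma$.

\begin{theorem}[realization]\label{thm:realization}
Let $Y$ be a diagram of spaces on a nonempty down-set $\QQ\subseteq\PP$, with $Y(\K_0)$ connected. Suppose that for each $\K\neq\K_0$ in $\QQ$ the map $\lambda_\K$ is
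\begin{itemize}
\item $(f(\K)-1)$-connected, if $\K$ is maximal in $\QQ$;
\item $f(\K)$-connected, otherwise.
\end{itemize}
Then $Y$ is equivalent to the restriction of $\D_\bullet(R)$ to $\QQ$ for some relation $R$. If every $Y(\K)$ is homotopy finite, then $R$ can be taken finite.
\end{theorem}

\begin{proof}
Call the maximal elements of $\QQ$ other than $\K_0$ the \emph{top} shapes. Work up the poset using \ref{subsec:hocolim}(3), leaving the top shapes until last. We may then assume that $Y$ is built from the constant one-point diagram by attaching $(\K,d)$-cells, with $d\geq f(\K)$ at top shapes and $d>f(\K)$ elsewhere. In the homotopy finite case there are finitely many cells.

Starting from the one-point presheaf, we imitate these attachments to obtain a pointed presheaf $X$ with $\Lambda X\simeq Y$ on $\QQ$. Each cell will require finitely many homotopy pushouts along maps of finite presheaves. At limit stages we take homotopy colimits. Lemma~\ref{lem:presheaf} then gives the theorem.

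\emph{Step 1: shapes that are not top.} During this step we keep $X$ objectwise connected. Suppose that the next cell is a $(\K,j+1)$-cell, so $j\geq f(\K)$. Let $H$ and $\delta$ be as in the cell lemma. Replace $X$ by $B\Gamma$. The attaching map may be taken to be a based map $\alpha:S^j\to|B\Lambda_H\Gamma|$. If $j\geq1$, then since $\Lambda_H\Gamma$ is a Kan complex, $\alpha$ is homotopic to
\[
\Sigma\partial\Delta^j\xrightarrow{\ \Sigma\beta\ }\Sigma\Lambda_H\Gamma\longrightarrow B\Lambda_H\Gamma
\]
for a based simplicial map $\beta:\partial\Delta^j\to\Lambda_H\Gamma$. If $j=0$, let $\beta$ be the empty map. The adjoint $\delta\partial\Delta^j\to\Gamma$ of $\beta$ gives the left arrow in
\[
X\longleftarrow\Sigma\big((\delta\partial\Delta^j)_+\big)\longrightarrow\Sigma\big((\delta\Delta^j)_+\big),
\]
where $+$ denotes a disjoint basepoint. Replace $X$ by the homotopy pushout. It is objectwise connected because the three terms are. By Lemma~\ref{lem:cell}, the effect on $\Lambda X$ is a homotopy pushout along $\chi_\K\Sigma(\partial\Delta^j_+)\to\chi_\K\Sigma(\Delta^j_+)$. This attaches one $(\K,j+1)$-cell along $\alpha$.

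\emph{Step 2: top shapes.} Replace the result of Step 1 by $X=B\Gamma$. Fix a top shape $\K$, write $f=f(\K)$, and let $S$ be the Kan complex $\Lambda_HX$. We model the attachment of the $(\K,d)$-cells by an inclusion $S\subseteq S'$ that preserves the $(f-1)$-skeleton.

Suppose that some of the cells have been attached, giving $S'$. A horn of an $e$-simplex in $S'$ with $e\leq f$ lies in $S$, so it has a filler. We can therefore complete $S'$ to a Kan complex by filling only horns with $e>f$, which adds only simplices of dimension at least $f$. After finitely many such fillings, the next attaching map is represented by a simplicial map $\partial\Delta^d\to S'$. Attach $\Delta^d$ along it. Since $d\geq f$, the $(f-1)$-skeleton is again unchanged.

When all the cells have been attached, glue $\delta S'$ to $X$ along the counit $\delta S\to X$. This is one pushout along $\delta\partial\Delta^e\to\delta\Delta^e$ for each new nondegenerate $e$-simplex. By Lemma~\ref{lem:cell} it attaches the required cells to $\Lambda X$. Do this for all top shapes, each time gluing to the same presheaf $B\Gamma$. The top shapes are incomparable, so on $\QQ$ each gluing changes only the value at its own shape.
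\end{proof}

If we prescribe only the spaces, the extra degree is not needed.

\begin{corollary}[independence]\label{cor:independence}
For each proper shape $\K$, let $Z_\K$ be a nonempty $(f(\K)-1)$-connected finite complex. Then there is a single finite relation $R$ with $\D_\K(R)\simeq Z_\K$ for all $\K$.
\end{corollary}

\begin{proof}
For each $\K$ there is a finite pointed presheaf whose diagram is $Z_\K$ at $\K$ and contractible at all smaller shapes. For $\K_0$ take a constant presheaf. Otherwise apply the preceding proof with $\QQ=\{\LL\mid\LL\subseteq\K\}$.

Smash this presheaf with $yT_E(\{0,1\})$ for every nonempty $E\notin\K$. By Lemma~\ref{lem:test}, the diagram of such a factor is contractible at $\LL$ if $E\in\LL$, and is $S^0$ otherwise. The resulting diagram is therefore $Z_\K$ at $\K$ and contractible at every other shape. Take the wedge over $\K$ and apply Lemma~\ref{lem:presheaf}.
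\end{proof}

Taking $Z_\K=S^{f(\K)}$ at one shape and a point at all the others shows that Theorem~\ref{thm:connectivity} is sharp for every $\K$.

\section{Homotopy types of ternary relations}\label{sec:ternary}

We finish by reading off the consequences for $R\subseteq I\times J\times K$.

\subsection{The eight types}

A proper shape is determined by a set of edges of the triangle $IJK$, so $\D_\bullet(R)$ is a strictly commutative cube. Up to permutation, its vertices are as follows.
\[
\begin{array}{l|c|l}
\text{edges}&\text{number of shapes}&\text{homotopy type}\\\hline
\text{none}&1&\D(R)\\
JK&3&\D(R)/(J,K)\\
IK,\ JK&3&\D(R_{IJ}),\ \text{where $R_{IJ}$ is the projection to }I\times J\\
IJ,\ IK,\ JK&1&\text{the construction of section \ref{subsec:group}}
\end{array}
\]
The first three rows are the seven types of \cite{source}, and they are exactly the chordal ones. By Theorem~\ref{thm:natural}, the twelve transformations found there are, up to homotopy, the only coherent ones between distinct types among the seven. The eighth type receives one more from each of them. By section~\ref{subsec:group}, no construction that takes finite relations to finite complexes can produce it.

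\subsection{Relations between the seven types}

Theorem~\ref{thm:connectivity} says that the map to $\D(R_{IJ})$ from the homotopy pushout of
\[
\D(R)/(J,K)\longleftarrow\D(R)\longrightarrow\D(R)/(I,K)
\]
is bijective on $\pi_0$ and surjective on $\pi_1$. For simply connected spaces there is no constraint at all.

\begin{corollary}
Every strictly commutative diagram of simply connected finite complexes on the seven proper chordal shapes is equivalent to the diagram of a finite ternary relation.
\end{corollary}

\begin{proof}
These shapes form a down-set. Its maximal elements have $f=2$, and the other shapes above $\K_0$ have $f=1$. For $\K\neq\K_0$ the map $\lambda_\K$ goes from a connected space to a simply connected one, so it is $1$-connected. Apply Theorem~\ref{thm:realization}.
\end{proof}

Fundamental groups do carry further constraints. Our last example shows that the necessary condition of Theorem~\ref{thm:connectivity} is not sufficient. It works unchanged for every $m\geq3$.

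\begin{example}\label{ex:heisenberg}
Let $\K_1,\K_2$ be distinct shapes with one edge each, and let $\K=\K_1\cup\K_2$. Starting from a point, attach a $(\K_1,1)$-cell $x$, a $(\K_2,1)$-cell $y$, and a $(\K,2)$-cell along the commutator $[x,[x,y]]$. The resulting diagram $Y$ satisfies the conclusion of Theorem~\ref{thm:connectivity}.

Suppose $Y\simeq\D_\bullet(R)$. The subcomplex $|\D_{\K_1}(R)|\cup|\D_{\K_2}(R)|$ has free fundamental group on $x,y$. We obtain $|\D_\K(R)|$ from it by attaching squares and cells of higher dimension. The sides of each square lie alternately in the two pieces, and its corners lie in their contractible intersection $|\D_{\K_0}(R)|$. So the group $\langle x,y\mid[x,[x,y]]\rangle$ has a presentation on $x,y$ in which every relator has the form $x^ay^bx^cy^d$.

This group maps onto the integral Heisenberg group. There $x^ay^bx^cy^d=1$ forces $a+c=b+d=0$ and $ab=0$, so the word is already trivial in the free group. Hence $[x,[x,y]]$ would be trivial in the free group, which is false.
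\end{example}

\end{document}
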